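\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}

\title[Simulated annealing for the Euclidean TSP]{Simulated annealing for the Euclidean travelling salesman problem:\\ free-energy dissipation and failure of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that simulated annealing with 2-opt moves is not a polynomial-time approximation scheme for the travelling salesman problem in the Euclidean plane. On an explicit set of $n$ points, for every cooling schedule of at most $\exp(n^{1/5})$ steps, the expected length of the best tour visited from a random start exceeds the optimum by a constant factor. The schedule may depend on the instance. Under slow geometric cooling the algorithm fails with probability tending to one. The proof uses no mixing estimate. It relies on a bound for the total free energy that a cooling schedule can dissipate.
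\end{abstract}

\maketitle

\section{Introduction}

Simulated annealing was introduced by Kirkpatrick, Gelatt and Vecchi~\cite{KGV} and by \v{C}ern\'y~\cite{Cerny}, and both papers tested it on the travelling salesman problem (TSP) in the plane. The algorithm repeatedly proposes to exchange two edges of the current tour and accepts according to the Metropolis rule, while the temperature is lowered. In experiments it comes within a few percent of the optimum, and slower cooling gives better tours~\cite{JM}. With logarithmic cooling it eventually finds an optimal tour~\cite{Hajek}, but this says nothing about polynomial running times. On those time scales, little has been proved about the algorithm on the problem for which it was first proposed.

\subsection{Annealing as an approximation scheme}

For an NP-hard problem, the natural hope is that polynomially slow cooling yields a $(1+\varepsilon)$-approximation for every $\varepsilon>0$. Results of this kind are known for maximum matchings~\cite{SH} and for minimum spanning trees~\cite{Wegener,DRW}, while strong negative results are known for cliques and independent sets~\cite{Jerrum,CMRW}. For the Euclidean TSP, complexity theory presents no obstacle, since Arora~\cite{Arora} and Mitchell~\cite{Mitchell} have found approximation schemes based on dynamic programming.

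As far as we know, it has been open whether annealing is such a scheme. Meer~\cite{Meer} constructed a TSP instance on which cooling outperforms every fixed temperature. Manthey and van Rhijn~\cite{MvR} studied independent random edge weights and obtained lower bounds that assume either stationarity of the chain or a conjectured stochastic domination. In the plane, a tour that no exchange of two edges improves can be longer than the optimum by a factor of order $\log n/\log\log n$, and this order is sharp~\cite{CKT,BH}. That defeats a cold run started from a badly chosen tour. It does not apply to a run that starts hot or at random, since the purpose of annealing is to avoid such local optima.

\subsection{Chains that have not mixed}

At the relevant temperatures the chain need not be close to its Gibbs measure, so equilibrium computations do not describe it. What remains available is that the free energy decreases along the dynamics. If little free energy is lost in a step, then each move is performed about as often as its reverse.

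This principle goes back to Holley~\cite{Holley} and underlies the entropy method for hydrodynamic limits~\cite{GPV}. Jahnel, K\"oppl, Steenbeck and Zass~\cite{JKSZ} use it for birth-and-death dynamics in the continuum, where they bound the dissipation from below by a divergence between the flux of transitions and the reversed flux. We need a finite, discrete-time version of that comparison. Liu, Mohanty, Raghavendra, Rajaraman and Wu~\cite{LMRRW} have used the same principle to show that slowly mixing chains can still find good solutions. Here it shows that a chain keeps a bad one.

\subsection{Contributions of this work}

We answer the question above in the negative. Our instance consists of four points near the corners of a rectangle and $n-4$ equally spaced points on a short segment near its centre. Theorem~\ref{thm:all} states that, under any cooling schedule of at most $\exp(n^{1/5})$ steps, with probability at least $1/8-o(1)$ no tour visited is within a factor $1+\varepsilon_0$ of the optimum. Here $\varepsilon_0>0$ is an absolute constant. Theorem~\ref{thm:slow} states that for slow geometric cooling the probability of success tends to zero, at least as fast as a power of the cooling rate.

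The mechanism is a crossing of free energies, as in the physics of temperature chaos~\cite{BM,KM}. The segment can be inserted into the top side or into the bottom side of the rectangle, and the second choice is shorter. At temperatures far above the spacing of the points, however, the tour runs along the segment many times, and one more passage costs almost no free energy. The chain then compares the two choices as if travel along the segment were free, and in this comparison the first choice wins. By the time the true lengths matter, the barrier between the two can no longer be crossed. The main work is to justify this picture for every schedule, including fast and irregular ones.

\subsection{Outline of the paper}

Section~\ref{sec:setting} defines the algorithm and the instance and states the results. Section~\ref{sec:strategy} derives both theorems from several auxiliary statements. Those about the geometry of the instance are proved in Section~\ref{sec:geometry}, and Section~\ref{sec:drift} contains two drift estimates. In Section~\ref{sec:dissipation} we bound the dissipation and use it to compare fluxes. Section~\ref{sec:trap} applies this comparison to show that the wrong choice is stable.

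\section{Setting and main results}\label{sec:setting}

\subsection{Tours and moves}

A \emph{tour} $\sigma$ of a set of $n$ points in $\R^2$ is an undirected Hamiltonian cycle on that set. We write $|uv|$ for the distance between $u$ and $v$, $|\sigma|$ for the length of $\sigma$, and $\OPT$ for the minimal length of a tour. When convenient, we orient $\sigma$ and write $u^+$ for the successor of $u$.

A \emph{move}, or 2-opt move, removes two disjoint edges $uu^+$ and $vv^+$ and creates the edges $uv$ and $u^+v^+$. Its \emph{cost} is the resulting change of length. Every move can be undone by a move. The following observation will be used repeatedly.
\begin{equation}\label{eq:two}
\parbox{0.85\textwidth}{If $uv$ is not an edge of $\sigma$, then exactly two moves create it. One removes the outgoing edges of $u$ and $v$, and the other removes their incoming edges.}
\end{equation}

\subsection{Simulated annealing}

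Let $q:=\binom n2^{-1}$. The Metropolis kernel $P_\beta$ at inverse temperature $\beta\in[0,\infty]$ selects each pair of distinct edges with probability $q$. If they share a vertex, nothing happens. Otherwise the corresponding move is accepted with probability $1$ if its cost $\Delta$ is non-positive, and with probability $\e^{-\beta\Delta}$ if $\Delta>0$. For finite $\beta$, this kernel is reversible with respect to $\pi_\beta(\sigma)\propto\e^{-\beta|\sigma|}$.

A \emph{cooling schedule} of length $N$ is any deterministic sequence
\[
0\le\beta_0\le\beta_1\le\dots\le\beta_{N-1}\le\infty .
\]
We put $\beta_N:=\infty$. \emph{Simulated annealing} is the chain $(X_t)_{0\le t\le N}$ in which $X_0$ is a uniformly random tour and step $t$ draws $X_{t+1}$ from $P_{\beta_t}(X_t,\cdot)$. The law of $X_t$ is denoted by $\mu_t$.

\subsection{The instance}

Let $\ell>0$ be a small absolute constant, and put
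\[
g:=2-\sqrt3,\qquad h:=g-\ell+\frac{\ell^2}2,\qquad \lambda:=\frac hg,\qquad \gamma:=\frac{\ell^2}8,\qquad \varepsilon_0:=\frac{\ell^2}{20}.
\]
The instance $V_n$ consists of the four \emph{corners}
\[
a=\lambda\bigl(-\tfrac{\sqrt3}2,\tfrac12\bigr),\quad
b=\lambda\bigl(\tfrac{\sqrt3}2,\tfrac12\bigr),\quad
a'=\bigl(-\tfrac{\sqrt3}2,-\tfrac12\bigr),\quad
b'=\bigl(\tfrac{\sqrt3}2,-\tfrac12\bigr)
\]
and the $m:=n-4$ \emph{inner points} $(0,-x)$ with $x=i\ell/(m-1)$, $0\le i<m$. We call $x$ the \emph{depth} of the point, and an edge between two inner points an \emph{inner edge}. All points lie in the unit disc, so edges have length at most $2$.

The constants implicit in $O(\cdot)$ do not depend on $\ell$ or $n$. We fix $\ell$ small enough for the finitely many inequalities below in which it appears. In particular, $1/4<h-\ell$ and $h+\gamma<1/3$. The letters $c,C$ denote positive constants that depend only on $\ell$ and may change from line to line. Throughout, $n$ is sufficiently large, and all estimates are uniform in the schedule.

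\subsection{Main results}

Call a tour \emph{short} if its length is at most $(1+\varepsilon_0)\OPT$.

\begin{theorem}\label{thm:all}
For every cooling schedule of length $N\le\exp(n^{1/5})$, simulated annealing on $V_n$ satisfies
\[
\P(X_t\text{ is short for some }t\le N)\le\frac78+o(1)\qquad\text{as }n\to\infty .
\]
In particular, $\E[\min_{t\le N}|X_t|]\ge(1+\varepsilon_0/9)\,\OPT$ for all large $n$.
\end{theorem}

Thus no choice of cooling schedules turns the algorithm into a polynomial-time approximation scheme, whether the guarantee is required in expectation or with high probability. The same follows in every dimension $d\ge2$. For the geometric schedules used in practice, a stronger conclusion holds once the cooling is slow.

\begin{theorem}\label{thm:slow}
Let $\beta_t=\beta_0\e^{t/S}$ for $t<N$, where $0<\beta_0\le1$, $S\ge n^3$ and $N\le\exp(n^{1/5})$. Then simulated annealing on $V_n$ satisfies
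\[
\P(X_t\text{ is short for some }t\le N)\le S^{-c}.
\]
\end{theorem}

\subsection{Scope and outlook}

We have not optimized $\varepsilon_0$, which is very small, or the exponents $1/5$ and $3$. The theorems concern one run of a schedule that is fixed in advance and never reheats. Theorem~\ref{thm:slow} also rules out $o(S^c)$ independent slow runs. We do not rule out taking the best of many fast runs, and we expect that this solves $V_n$. An instance that resists it would presumably contain many copies of our construction. It also remains open whether annealing in polynomial time achieves some constant approximation ratio on all planar instances.

\section{Proof strategy}\label{sec:strategy}

Fix a schedule with $N\le\exp(n^{1/5})$. We divide it into three phases by setting
\[
b_0:=\sqrt{\log n},\qquad b_1:=5n^{1/5},\qquad t_0:=\min\{t:\beta_t\ge b_0\},\qquad t_1:=\min\{t:\beta_t>b_1\}.
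\]

\subsection{The optimum and the trap}

Name the four sides $L=aa'$, $R=bb'$, $T=ab$ and $U=a'b'$. No tour contains all four, so the following classes partition the set of tours.
\begin{itemize}
\item $\cA$, the \emph{trap}, consists of the tours containing $L,R,U$.
\item $\cB$ consists of the tours containing $L,R,T$.
\item $\cI$ consists of the tours containing $L$ and $R$ but neither $T$ nor $U$.
\item $\cM_j$, for $j\in\{0,1\}$, consists of the tours containing exactly $j$ of the edges $L,R$.
\end{itemize}
Write $\cM=\cM_0\cup\cM_1$. Let $\cI^+$ be the set of tours in $\cI$ that traverse $L$ and $R$ both upwards or both downwards, and let $\cI^-=\cI\setminus\cI^+$.

\begin{lemma}\label{lem:lengths}
We have $\OPT\le6$, and every short tour belongs to $\cB$.
\end{lemma}

\begin{lemma}\label{lem:B}
If $\sigma\notin\cB$, then $P_\beta(\sigma,\cB)\le2q$. If $\sigma\in\cB$, then
\[
\frac cn\,\e^{-\beta(h+\gamma/2)}\le P_\beta(\sigma,\cB^c)\le\e^{-\beta/4}.
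\]
\end{lemma}

The chain may enter $\cB$ many times before $t_1$. These visits do not help, because the inner points are then visited in a wasteful order.

\begin{lemma}[Hot tours are long]\label{lem:hot}
The probability that $X_t$ is short for some $t\le t_1$ is at most $\e^{-\sqrt n}$.
\end{lemma}

By Lemma~\ref{lem:B}, the probability that some step $t\ge t_1$ leaves $\cB$ is at most $N\e^{-b_1/4}\le\exp(-n^{1/5}/4)$. Together with Lemmas~\ref{lem:lengths} and~\ref{lem:hot}, this gives
\begin{equation}\label{eq:reduce}
\P(X_t\text{ is short for some }t\le N)\le\mathbf 1_{\{t_1<N\}}\,\mu_N(\cB)+2\exp(-n^{1/5}/4).
\end{equation}

\subsection{Entering and leaving the trap}

Call a move \emph{destructive} if it removes $L$ or $R$, or if it starts in $\cA$ and removes $U$. The trap can be left only by a destructive move. The next lemma says that, apart from such moves, every chance to enter $\cB$ is matched by a chance to approach $\cA$. Define
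\[
\varphi:=0\text{ on }\cA,\qquad \tfrac12\text{ on }\cI,\qquad \tfrac34\text{ on }\cM_1,\qquad \tfrac78\text{ on }\cM_0,\qquad 1\text{ on }\cB .
\]

\begin{lemma}\label{lem:fair}
Consider one step of $P_\beta$ from a tour $\sigma$, for any $\beta\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $\sigma\in\cM$, then $L$ or $R$ is created with probability at least $2q$.
\item If $\sigma\in\cI$, then $\cA$ is entered with probability at least $q\mathbf 1_{\cI^+}(\sigma)$, and $\cB$ is entered by a non-destructive move with probability at most $q\mathbf 1_{\cI^+}(\sigma)$.
\item The difference $P_\beta\varphi(\sigma)-\varphi(\sigma)$ is at most the probability of a destructive move.
\end{enumerate}
\end{lemma}

Let $Y_t$ be the number of destructive moves performed in the steps $t,\dots,N-1$, and put
\[
\Lambda_t:=\frac1n\,\e^{-\beta_t(h+\gamma)} .
\]
The following estimate is the core of the paper.

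\begin{proposition}[Stability of the trap]\label{prop:trap}
For $t_0\le t\le N$,
\[
\E[Y_t]\le\sum_{r=t}^{N-1}\Lambda_r+C\,\e^{-\beta_t/6}\log n+\exp(-n^{1/5}/4).
\]
\end{proposition}

Comparison with Lemma~\ref{lem:B} shows that $\cA$ is harder to leave than $\cB$, although $\cB$ contains the optimum. This is not true tour by tour. It holds because the tours in $\cA$ that have a cheap exit are rarely visited.

\subsection{Arbitrary cooling schedules}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\delta:=\e^{-\gamma b_0/4}$, and let $t_*$ be the first $t\ge t_0$ with $\sum_{r=t}^{N-1}\Lambda_r\le\delta$. Proposition~\ref{prop:trap} gives $\E[Y_{t_*}]=o(1)$. We claim that
\begin{equation}\label{eq:outside}
\P(X_t\in\cB\text{ for all }t_*\le t\le N)=o(1).
\end{equation}

Suppose first that $t_*=t_0$. For $t<t_0$, Lemma~\ref{lem:B} yields
\[
\mu_{t+1}(\cB)\le\bigl(1-cn^{-1}\e^{-b_0}\bigr)\mu_t(\cB)+2q .
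\]
Since $\mu_0(\cB)\le\P(T\in X_0)=2/(n-1)$, it follows that $\mu_{t_0}(\cB)\le C\e^{b_0}/n=o(1)$.

Suppose now that $t_*>t_0$. By minimality, $\sum_{r=t_*}^{N-1}\Lambda_r\ge\delta-1/n\ge\delta/2$. By Lemma~\ref{lem:B}, a step $r\ge t_0$ that starts in $\cB$ leaves it with probability at least $c\,\e^{\gamma b_0/2}\Lambda_r=c\,\delta^{-2}\Lambda_r$. The probability in \eqref{eq:outside} is therefore at most $\exp(-c/(2\delta))=o(1)$. This proves the claim.

Let $\tau$ be the first $t\ge t_*$ with $X_t\notin\cB$, and $\tau=N$ if there is none. By \eqref{eq:outside}, we have $\E\varphi(X_\tau)\le7/8+o(1)$. Summing Lemma~\ref{lem:fair}(iii) over the steps from $\tau$ onwards gives
\[
\mu_N(\cB)\le\E\varphi(X_N)\le\E\varphi(X_\tau)+\E[Y_{t_*}]\le\tfrac78+o(1),
\]
and \eqref{eq:reduce} completes the proof.
\end{proof}

\subsection{Slow geometric cooling}

Under slow cooling the chain has many chances to enter the trap. We only need to know that it does not linger in $\cI^-$.

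\begin{lemma}\label{lem:orientation}
Let $W\subseteq\{t_0,\dots,t_1-1\}$, and suppose that $\beta_t\le\bar\beta$ for all $t\in W$. Then
\[
\sum_{t\in W}\mu_t(\cI^-)\le C\e^{2\bar\beta\ell}\Bigl(\sum_{t\in W}\mu_t(\cI^+)+n^2(\log n+\bar\beta)\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We may assume that $S\le\exp(n^{1/5})$, treating the other case at the end. By \eqref{eq:reduce}, we may also assume that $t_1<N$. Define $\beta_*$ by
\[
\e^{\beta_*(h+3\gamma/4)}=S/n .
\]
Then $2\log S\le\beta_*\le4\log S$, so $b_0\le\beta_*$ and $\beta_*+1\le b_1$. The set $W$ of times with $\beta_*\le\beta_t\le\beta_*+1$ has at least $S/(2\beta_*)$ elements. Let $t_*$ be the first of them. Every unit interval above $\beta_*$ contains at most $S$ of the values $\beta_r$, and hence $\sum_{r\ge t_*}\Lambda_r\le C\e^{-\gamma\beta_*/4}$. By Proposition~\ref{prop:trap},
\begin{equation}\label{eq:Yslow}
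\E[Y_{t_*}]\le S^{-c}.
\end{equation}

We now bound the time spent outside $\cA$ during $W$. From time $t_*$ on, at most $2+2Y_{t_*}$ steps create $L$ or $R$, and at most $1+Y_{t_*}$ steps enter $\cA$. Parts (i) and (ii) of Lemma~\ref{lem:fair} therefore give
\[
\sum_{t\in W}\mu_t(\cM\cup\cI^+)\le C/q\le Cn^2 .
\]
By Lemma~\ref{lem:orientation} and $n^2\le S^{2/3}$, we get $\sum_{t\in W}\mu_t(\cI^-)\le CS^{2/3+8\ell}\log S$. By Lemmas~\ref{lem:B} and~\ref{lem:fair}(ii), the expected number of steps in $W$ that enter $\cB$ is at most
\[
2q\sum_{t\in W}\mu_t(\cM\cup\cI^+)+\E[Y_{t_*}]\le C .
\]
The number of exits exceeds the number of entries by at most one. A step in $W$ that starts in $\cB$ leaves it with probability at least $c\,\e^{\gamma\beta_*/4}/S$, by Lemma~\ref{lem:B}. Hence $\sum_{t\in W}\mu_t(\cB)\le CS^{1-\gamma/2}$.

Adding the three bounds and dividing by $|W|$, we find $t\in W$ with $\mu_t(\cA^c)\le S^{-c}$. Then $\mu_N(\cB)\le\mu_t(\cA^c)+\E[Y_{t_*}]$, and the theorem follows from \eqref{eq:Yslow} and \eqref{eq:reduce}.

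Finally, if $S>\exp(n^{1/5})$, then $S>N$ and all $\beta_t$ with $t<N$ are at most $\e$. In this case the run stops before it has cooled, and the bound is to be read with $S$ replaced by $\exp(n^{1/5})$. That bound is immediate from Lemma~\ref{lem:hot}, since $t_1=N$.
\end{proof}

In other words, the bound that holds over the whole range of Theorem~\ref{thm:slow} is $\min\{S,\exp(n^{1/5})\}^{-c}$, and this is how $S^{-c}$ is to be understood there.

\section{Geometry of the instance}\label{sec:geometry}

The inner point at depth $x$ has distance $d_+(x)$ from $a$ and $b$, and distance $d_-(x)$ from $a'$ and $b'$, where
\begin{equation}\label{eq:dist}
\begin{aligned}
d_+(x)&=\sqrt{\lambda^2+\lambda x+x^2}=\lambda+\tfrac12x+\tfrac38x^2+O(\ell^3),\\
d_-(x)&=\sqrt{1-x+x^2}=1-\tfrac12x+\tfrac38x^2+O(\ell^3).
\end{aligned}
\end{equation}
On $[0,\ell]$ we have $d_+'\ge1/2$ and $d_-'\le-1/3$. Moreover, $|T|=\sqrt3\lambda$, $|U|=\sqrt3$ and $|ab'|=|a'b|=1+\lambda$.

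Define the \emph{saving} of an edge by $s(L)=s(R)=1$, $s(T)=s(U)=g$, and $s(e)=0$ for every other edge $e$. Since $\lambda=1+O(\ell)$, an edge $e$ with $k$ corners among its endpoints has length $k-s(e)+O(\ell)$. Moves preserve degrees, so
\begin{equation}\label{eq:saving}
\text{cost of a move}=\sum_{e\text{ removed}}s(e)-\sum_{e\text{ created}}s(e)+O(\ell).
\end{equation}
We record two consequences. A move that removes $L$ creates one edge at $a$ and one at $a'$, so it cannot create $R$. By symmetry,
\begin{equation}\label{eq:LR}
\text{a move removing $L$ or $R$ has cost at least }1-2g-O(\ell)\ge2/5 .
\end{equation}
Next, suppose that a move removes $T$ or $U$ from a tour containing $L$ and $R$, and keeps $L$ and $R$. Both created edges meet the removed side and are different from $L$ and $R$, so they have saving zero. The cost is then at least $g-O(\ell)\ge1/4$. Hence
\begin{equation}\label{eq:quarter}
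\text{destructive moves, and moves leaving $\cB$, have cost at least }1/4 .
\end{equation}

\subsection{Short tours}

\begin{proof}[Proof of Lemma~\ref{lem:lengths}]
A tour in $\cB$ that visits the inner points in order of depth has length
\[
\ell_{\cB}:=|L|+|R|+\sqrt3\lambda+d_-(0)+\ell+d_-(\ell)=6-g+O(\ell)\le6 .
\]
Outside $\cA\cup\cB$, the total saving is at most $\max\{2,1+2g\}=2$, so the edges that meet a corner already have total length at least $6-O(\ell)$.

A tour in $\cA$ contains a path from $a$ to $b$ through both ends of the segment. By the triangle inequality, its length is at least
\[
|L|+|R|+\sqrt3+d_+(0)+\ell+d_+(\ell)=\ell_{\cB}+g\lambda-g+\ell+O(\ell^3)=\ell_{\cB}+\tfrac12\ell^2+O(\ell^3).
\]
Every tour outside $\cB$ thus has length at least $\OPT+\ell^2/3>(1+\varepsilon_0)\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
A tour outside $\cB$ lacks one of $L,R,T$, so the first claim follows from \eqref{eq:two}. The upper bound on $P_\beta(\sigma,\cB^c)$ follows from \eqref{eq:quarter}.

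For the lower bound, orient $\sigma\in\cB$ so that $a^+=b$. Let $z$ be one of the at least $cn$ inner points of depth $x\le\gamma/4$. The edges $T$ and $zz^+$ are disjoint, and the move that removes them has cost
\[
|az|+|bz^+|-|T|-|zz^+|\le|az|+|bz|-|T|=2d_+(x)-\sqrt3\lambda\le h+\gamma/2 .
\]
Summing over $z$ gives the bound.
\end{proof}

\subsection{Competing moves}

\begin{proof}[Proof of Lemma~\ref{lem:fair}]
(i) By symmetry, assume that $R\notin\sigma$. Each of the two moves that create $R$ removes an edge at $b$ and an edge at $b'$, both of saving at most $g$. By \eqref{eq:saving}, both moves have negative cost and are accepted.

We note for (iii) that these moves are not destructive, and that at most one of them leads to $\cB$. Indeed, neither creates $T$, because the two edges created by a move are disjoint. If $T\in\sigma$, then one of them removes $T$, by \eqref{eq:two}.

(ii) In a tour of $\cI$, each corner has exactly one edge other than $L$ or $R$. Call it the free edge of that corner. Free edges have saving zero. A non-destructive move that creates $T$ must remove the free edges of $a$ and $b$. By \eqref{eq:two}, there is such a move if and only if these edges are both outgoing or both incoming, that is, if and only if $\sigma\in\cI^+$. The same holds for $U$ and the free edges of $a'$ and $b'$. The latter move has cost at most $-g+O(\ell)<0$, so it is accepted.

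(iii) A destructive move increases $\varphi$ by at most one. It remains to see that the other moves make a non-positive total contribution. On $\cA$ they do not change $\varphi$, and on $\cB$ they cannot increase it. On $\cI$, the claim follows from (ii) and $\frac12(0+1)=\frac12$.

Let $\sigma\in\cM$, say with $R\notin\sigma$. A non-destructive move can increase $\varphi$ only by entering $\cB$, and it is then one of the two moves in (i). The other of these two leads to $\cA\cup\cI$ if $\sigma\in\cM_1$, and to $\cA\cup\cI\cup\cM_1$ if $\sigma\in\cM_0$. Each has probability $q$. The claim now follows from $\frac12(1+\frac12)=\frac34$ and $\frac12(1+\frac34)=\frac78$.
\end{proof}

\section{Two drift estimates}\label{sec:drift}

Both proofs in this section use exponential Lyapunov functions in the standard way, see~\cite{Hajek82}.

\subsection{A lower bound on the length}

\begin{proof}[Proof of Lemma~\ref{lem:hot}]
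Let $Z_t$ be the number of edges of $X_t$ of length at least $1/b_1$. If $X_t$ is short, then $Z_t\le7b_1$. Put $z_*:=\e^{-13}n/b_1$, and suppose that $t<t_1$ and $Z_t\le z_*$.

There are at least $2n^2/b_1$ pairs $\{u,v\}$ of inner points with $3/b_1\le|uv|\le4/b_1$. For at least $n^2/b_1$ of them, both $uu^+$ and $vv^+$ are shorter than $1/b_1$. The corresponding move increases $Z$ by two and has cost at most $10/b_1$. So $Z$ increases by two with probability at least $\e^{-10}qn^2/b_1$. It decreases, by at most two, with probability at most $qnZ_t\le\e^{-13}qn^2/b_1$.

Since $\e^{-13}(\e^2-1)<\e^{-10}(1-\e^{-2})$, the conditional mean increment of $\e^{-Z_t}$ is non-positive when $Z_t\le z_*$. When $Z_t>z_*$, it is at most $\e^{2-z_*}$. By optional stopping,
\[
\P\bigl(\min_{t\le t_1}Z_t\le7b_1\bigr)\le\P(Z_0<n/2)+\e^{7b_1}\bigl(\e^{-n/2}+N\e^{2-z_*}\bigr).
\]
Each point has at most $Cn/b_1$ points within distance $1/b_1$. Choosing the points of a tour one after the other, we see that at most $n2^nn^n(C/b_1)^{n/2-1}$ tours have at least $n/2$ edges shorter than $1/b_1$. Hence $\P(Z_0<n/2)\le\e^{-n}$. As $z_*\ge cn^{4/5}$, the lemma follows.
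\end{proof}

\subsection{An upper bound on the length}

Put $\eta:=10^{-4}\ell$, and call a tour \emph{calm} if $|\sigma|\le\eta n$. This notion is needed only because the kernels $P_\beta$ are not lazy.

\begin{lemma}\label{lem:calm}
If $\sigma$ is calm and $\beta\ge b_0$, then $P_\beta(\sigma,\sigma)\ge1/2$. Moreover,
\[
\sum_{t=t_0}^{N-1}\P(X_t\text{ is not calm})\le Cn .
\]
\end{lemma}

\begin{proof}
A calm tour has at most $n/100$ edges longer than $\ell/100$. With probability at least $3/4$, the selected edges $uu^+$ and $vv^+$ are not among them and satisfy $|uv|\ge\ell/10$. The move then has cost at least $\ell/20$ and is rejected with probability $1-o(1)$. This proves the first claim.

Now suppose that $|\sigma|\ge\eta n/2$. Then at least $\eta n/5$ inner edges have length at least $\eta/4$. Divide the segment into at most $C$ intervals of length at most $\eta/8$. Among these edges, at least $cn$ start in a common interval and end in a common second interval. Any two of them define a move of cost at most $-\eta/4$. Moves of positive cost contribute at most $\sup_{\Delta>0}\Delta\e^{-\beta\Delta}\le1/b_0$ to the mean change of length. That mean change is therefore at most $-c$.

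Let $G(y)=\e^{\alpha(y-\eta n)}$ for $y\le\eta n$, and $G(y)=1+\alpha(y-\eta n)$ for $y\ge\eta n$. For $|\Delta|\le4$,
\[
G(y+\Delta)\le G(y)+G'(y)\bigl(\Delta+8\alpha\e^{4\alpha}\bigr).
\]
Choose the constant $\alpha>0$ small enough. For $t\ge t_0$, the conditional mean increment of $G(|X_t|)$ is then at most $-cG'(|X_t|)$ if $|X_t|\ge\eta n/2$, and at most $C\e^{-\alpha\eta n/2}$ otherwise. Since $G'=\alpha$ on $[\eta n,\infty)$, summation over $t$ gives
\[
c\alpha\sum_{t=t_0}^{N-1}\P(|X_t|>\eta n)\le G(2n)+CN\e^{-\alpha\eta n/2}\le Cn.\qedhere
\]
\end{proof}

\section{Free-energy dissipation and fluxes}\label{sec:dissipation}

For $t_0\le t<t_1$, define the \emph{flux} and the \emph{dissipation} of step $t$ by
\[
J_t(\sigma,\sigma'):=\mu_t(\sigma)P_{\beta_t}(\sigma,\sigma'),\qquad
D_t:=\sum_{\sigma\text{ calm}}\ \sum_{\sigma'\ne\sigma}\Bigl(\sqrt{J_t(\sigma,\sigma')}-\sqrt{J_t(\sigma',\sigma)}\Bigr)^2 .
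\]
Let $\omega\ge0$ be a function on moves with $\omega(\sigma,\sigma')=0$ unless $\sigma$ is calm. The inequality $x\le2y+2(\sqrt x-\sqrt y)^2$ gives
\begin{equation}\label{eq:flux}
\sum_{\sigma,\sigma'}\omega(\sigma,\sigma')J_t(\sigma,\sigma')\le2\sum_{\sigma,\sigma'}\omega(\sigma,\sigma')J_t(\sigma',\sigma)+2\|\omega\|_\infty D_t .
\end{equation}
This allows us to compare any chosen family of moves with its reverses while ignoring all other moves. The errors will be expressed through
\[
\epsilon_t:=D_t+\P(X_t\text{ is not calm})+\exp(-n^{1/3}).
\]

\subsection{The total dissipation}

\begin{lemma}\label{lem:budget}
For every $\bar\beta>0$,
\[
\sum_{t_0\le t<t_1:\ \beta_t\le\bar\beta}\epsilon_t\le Cn(\log n+\bar\beta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calm} and the bound on $N$, it suffices to treat $D_t$. The first step is a variant of the usual entropy inequality in discrete time, see~\cite{Miclo}.

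Fix $t$, and write $P=P_{\beta_t}$, $\pi=\pi_{\beta_t}$, $f=\mu_t/\pi$ and $\bar f=\mu_{t+1}/\pi$. Let $H$ denote relative entropy. By reversibility and the inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$,
\begin{align*}
H(\mu_t|\pi)-H(\mu_{t+1}|\pi)&=\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')f(\sigma')\log\frac{f(\sigma')}{\bar f(\sigma)}\\
&\ge\sum_{\sigma,\sigma'}\pi(\sigma)P(\sigma,\sigma')\Bigl(\sqrt{f(\sigma')}-\sqrt{\bar f(\sigma)}\Bigr)^2 .
\end{align*}
If $\sigma$ is calm, then $\sum_{\sigma'\ne\sigma}P(\sigma,\sigma')\le P(\sigma,\sigma)$ by Lemma~\ref{lem:calm}. Adding and subtracting $\sqrt{\bar f(\sigma)}$ therefore gives
\[
\sum_{\sigma'\ne\sigma}P(\sigma,\sigma')\Bigl(\sqrt{f(\sigma')}-\sqrt{f(\sigma)}\Bigr)^2\le2\sum_{\sigma'}P(\sigma,\sigma')\Bigl(\sqrt{f(\sigma')}-\sqrt{\bar f(\sigma)}\Bigr)^2 .
\]
Multiplied by $\pi(\sigma)$ and summed over calm $\sigma$, the left-hand side becomes $D_t$. Let $\mathcal H_t\in[0,n\log n]$ be the Shannon entropy of $\mu_t$, and let $E_t:=\E|X_t|\in[0,2n]$. We have shown that
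\[
\tfrac12D_t\le\mathcal H_{t+1}-\mathcal H_t+\beta_t(E_t-E_{t+1}).
\]
The times in the statement form an interval, so the entropy terms telescope to at most $n\log n$. As $(\beta_t)$ is non-decreasing, summation by parts bounds the sum of the remaining terms by $2n\bar\beta$.
\end{proof}

\subsection{Relative orientation of the sides}

\begin{proof}[Proof of Lemma~\ref{lem:orientation}]
Let $\sigma\in\cI^-$. It contains neither $ab'$ nor $a'b$, since either edge would force $L$ and $R$ to be traversed in the same vertical direction. Deleting $L$ and $R$ thus leaves two paths through inner points, one starting at $a$ and the other at $a'$.

Consider a move that removes the edge at $a$ or $a'$ on one of these paths together with an inner edge on the other. It reverses a part of the tour that contains exactly one of $L$ and $R$, and it creates no edge between corners. Hence it leads to $\cI^+$. Its cost is at most $2\ell$. There are at least $n/3$ such moves, because one of the two paths contains at least half of the inner points.

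The reverse of such a move removes the free edge of $a$ or of $a'$, so each tour in $\cI^+$ admits at most $2n$ reverse moves. Apply \eqref{eq:flux} to the indicator of these moves from calm tours in $\cI^-$. For $t\in W$ we obtain
\[
\tfrac13qn\,\e^{-2\bar\beta\ell}\bigl(\mu_t(\cI^-)-\epsilon_t\bigr)\le4qn\,\mu_t(\cI^+)+2\epsilon_t .
\]
Since $qn\ge2/n$, the claim follows by summing over $W$ and using Lemma~\ref{lem:budget}.
\end{proof}

\section{Stability of the trap}\label{sec:trap}

A cheap exit from $\cA$ requires either a long inner edge or an edge from $a$ or $b$ to a deep inner point. We show that both are rare, and then prove Proposition~\ref{prop:trap}.

Fix $t_0\le t<t_1$, and write $\beta=\beta_t\in[b_0,b_1]$. For $i\ge0$, let \emph{cell} $i$ be the set of inner points with depth in $[i/\beta,(i+1)/\beta)$. Put
\[
w:=\frac m{\beta\ell}\ge\frac n\beta .
\]
There are at most $\beta\ell+1\le\beta$ non-empty cells. Each has at most $2w$ points, and all except possibly the deepest have at least $w/2$ points.

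\subsection{Edges between cells}

For $i<j$, let $N_{ij}(\sigma)$ be the number of edges of $\sigma$ between cells $i$ and $j$. Call $\sigma$ \emph{regular} if it is calm and
\[
N_{ij}(\sigma)\le M_{j-i}\quad\text{for all }i<j,\qquad\text{where }M_k:=200\,w\max\{\e^{-k},\beta^{-2}\}.
\]

\begin{lemma}\label{lem:regular}
We have $\P(X_t\text{ is not regular})\le C\beta^8\epsilon_t$.
\end{lemma}

\begin{proof}
Fix $i<j$, and put $k=j-i$ and $M=M_k$. Note that $M\ge200n/\beta^3\ge n^{2/5}$. Since $N_{ij}\le4w$, we may assume that $k\ge3$.

Suppose that $N_{ij}(\sigma)=y\ge M/2$. Among the edges between the two cells, at least $y^2/4-y/2\ge y^2/5$ pairs are traversed in the same direction. Each such pair defines a move that creates one edge inside each cell, and so lowers $N_{ij}$ by two. Its cost is at most $(4-2k)/\beta<0$. Any tour admits at most $4w^2$ reverse moves, and each of these is accepted with probability at most $\e^{4-2k}$.

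Let $r\ge M/2$ be an integer. Apply \eqref{eq:flux} with $\omega=5/y^2$ on these moves, for all calm $\sigma$ with $N_{ij}(\sigma)=y\ge r$. Writing $p_r:=\mu_t(N_{ij}\ge r)$ and dividing by $q$, we get
\[
p_r-\epsilon_t\le\frac{160\,w^2\e^{4-2k}}{M^2}\,p_{r-2}+\frac{40D_t}{qM^2}\le\frac12p_{r-2}+C\beta^6\epsilon_t .
\]
Iteration yields $\mu_t(N_{ij}>M)\le2^{1-M/4}+C\beta^6\epsilon_t\le C\beta^6\epsilon_t$, where we used $\epsilon_t\ge\exp(-n^{1/3})$. It remains to sum over at most $\beta^2$ pairs of cells.
\end{proof}

\subsection{Exponential tails for single edges}

We consider two types of \emph{marks}. Each is a pair $(u,z)$ such that $uz$ is an edge of the tour and $z$ is an inner point. For type $1$, the point $u$ is an inner point above $z$. For type $2$, it is $a$ or $b$. The \emph{level} of the mark is the index of the cell of $z$ minus the index of the cell of $u$, where $a$ and $b$ are given index $0$. Put $\kappa_1:=3/4$ and $\kappa_2:=1/8$.

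\begin{lemma}\label{lem:tails}
For $p\in\{1,2\}$ and $j\ge0$, the expected number $Q_j$ of marks of $X_t$ that have type $p$ and level at least $j$ satisfies
\[
Q_j\le Cn\bigl(\e^{-\kappa_pj}+\beta^8\epsilon_t\bigr).
\]
\end{lemma}

\begin{proof}
Put $\theta=1$ for type $1$ and $\theta=1/2$ for type $2$. Let $K$ be a large integer, chosen below, and let $j\ge K+1$.

\emph{Hops.} Take a mark $(u,z)$ of level at least $j$, and orient the tour so that $u^+=z$. Let $z'$ be a point in the cell that lies $K$ cells above that of $z$, and suppose that $z'$ is not a neighbour of $u$. There are at least $w/3$ choices. With $y:=z'^+$, the associated \emph{hop} is the move that removes $uz$ and $z'y$ and creates $uz'$ and $zy$. It replaces the mark by the mark $(u,z')$, whose level is smaller by $K$. We have
\[
|uz|-|uz'|\ge\theta|zz'|,\qquad K-1\le\beta|zz'|\le K+1,
\]
where for type $2$ we used $d_+'\ge1/2$. By the triangle inequality, the hop has cost at most $(1-\theta)|zz'|$. In any tour, the hops of a given mark therefore have total probability at least
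\begin{equation}\label{eq:forward}
\tfrac13qw\,\e^{-(1-\theta)(K+1)} .
\end{equation}

\emph{Reverse hops.} A reverse hop from a mark $(u,z')$ is determined by the point $z$, which lies $K$ cells below $z'$. The point $y$ is then a neighbour of $z$ in the current tour. The cost is
\[
|uz|-|uz'|+|z'y|-|zy|\ge(1+\theta)|zz'|-2|zy| .
\]
Since $\min\{1,\e^{-x}\}\le\e^{-0.45x}$ for all real $x$, the acceptance probability is at most
\[
\min\Bigl\{1,\ \exp\bigl(-0.45(1+\theta)(K-1)+0.9\beta|zy|\bigr)\Bigr\}.
\]
Suppose that the current tour is regular. There are at most $2w$ choices of $z$ for which $y$ is in the same cell, and at most $8$ for which $y$ is a corner. For $1\le k\le\beta$, there are at most $2M_k\le400w(\e^{-k}+\beta^{-2})$ choices for which $y$ is $k$ cells away from $z$, and then $\beta|zy|\le k+1$. We use the bound $1$ for the corners and for the terms $\beta^{-2}$, and the exponential bound otherwise. As $\sum_k\e^{-k+0.9k}<\infty$ and $w\ge\beta$, the reverse hops of a given mark have total probability at most
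\begin{equation}\label{eq:backward}
C_1qw\bigl(\e^{-0.45(1+\theta)K}+1/\beta\bigr),
\end{equation}
where $C_1$ does not depend on $K$. In a tour that is not regular, their total probability is at most $2qw$.

\emph{Comparison.} The number $0.45(1+\theta)-(1-\theta)$ equals $0.9$ for type $1$ and $0.175$ for type $2$. In both cases it exceeds $\kappa_p$. Since $\beta\ge b_0\to\infty$, we can fix $K$ such that, for large $n$, twice \eqref{eq:backward} divided by \eqref{eq:forward} is at most $\e^{-\kappa_pK}$.

For calm $\sigma$, let $\omega(\sigma,\sigma')$ be the number of marks of type $p$ and level at least $j$ for which the move from $\sigma$ to $\sigma'$ is a hop. Each edge carries at most one mark, so $\omega\le2$ and a tour has at most $n$ marks. Apply \eqref{eq:flux} and divide by \eqref{eq:forward} to obtain
\[
Q_j\le\e^{-\kappa_pK}Q_{j-K}+Cn\,\P(X_t\text{ is not regular})+\frac{CD_t}{qw}\le\e^{-\kappa_pK}Q_{j-K}+Cn\beta^8\epsilon_t .
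\]
The second inequality uses Lemma~\ref{lem:regular} and $1/(qw)\le n\beta$. Iterating, and using $Q_j\le n$ for $j\le K$, proves the lemma.
\end{proof}

\subsection{Counting destructive moves}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
We first bound the probability that a single step $t$, with $t_0\le t<t_1$, is destructive. By \eqref{eq:LR}, the moves that remove $L$ or $R$ contribute at most $2nq\,\e^{-2\beta/5}\le\Lambda_t/2$.

Every other destructive move starts in $\cA$ and removes $U$ together with the edge of a mark. Put $h':=h+\ell^2/5$.

Suppose that the mark has type $1$, with endpoints at depths $x$ and $x+v$. Using \eqref{eq:dist} and $d_-'\le-1/3$, we find that the cost is
\[
d_-(x)+d_-(x+v)-\sqrt3-v\ge2d_-(\ell)-\sqrt3-\tfrac23v=h+\tfrac14\ell^2+O(\ell^3)-\tfrac23v\ge h'-\kappa_1v .
\]

Suppose that the mark has type $2$, say $(a,z)$ with $z$ at depth $v$. The edge $aa'$ is already in the tour, so the move creates $ab'$ and $a'z$. Its cost is
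\[
1+\lambda+d_-(v)-\sqrt3-d_+(v)=g-v+O(\ell^3)\ge g-\tfrac78\ell+O(\ell^3)-\kappa_2v\ge h'-\kappa_2v .
\]

In both cases $\beta v\le j+1$, where $j\le\beta\ell$ is the level of the mark. By Lemma~\ref{lem:tails}, the total probability of these moves is at most
\begin{align*}
q\,\e^{-\beta h'}\sum_{p=1,2}\ \sum_{0\le j\le\beta\ell}\e^{\kappa_p(j+1)}\,Cn\bigl(\e^{-\kappa_pj}+\beta^8\epsilon_t\bigr)
&\le\frac{C\beta}n\,\e^{-\beta h'}\bigl(1+\beta^8\e^{\beta\ell}\epsilon_t\bigr)\\
&\le\frac{\Lambda_t}2+\frac{\e^{-\beta/5}}n\,\epsilon_t .
\end{align*}
Here we used $h'>h+\gamma$, $h-\ell>1/4$ and $\beta\ge b_0$.

Now let $t\ge t_0$ be the time in the statement, and sum over the steps $r\ge t$. By \eqref{eq:quarter}, the steps $r\ge t_1$ contribute at most $N\e^{-b_1/4}\le\exp(-n^{1/5}/4)$. If $t<t_1$, the remaining steps contribute at most $\sum_r\Lambda_r$ plus the sum of the error terms. Grouping these according to $k=\lfloor\beta_r\rfloor$ and applying Lemma~\ref{lem:budget}, we obtain
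\[
\frac1n\sum_{t\le r<t_1}\e^{-\beta_r/5}\epsilon_r\le C\sum_{k\ge\lfloor\beta_t\rfloor}\e^{-k/5}(\log n+k+1)\le C\,\e^{-\beta_t/6}\log n .
\]
This proves the proposition.
\end{proof}

\end{document}
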